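\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\dint}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\tA}{\widetilde A}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Optimal Calder\'on spaces for potentials over\\ arbitrary Lorentz and Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine explicitly the smallest Calder\'on space containing the generalized Bessel potentials over a weighted Lorentz space $\Lambda_q(v)$, for every weight $v$ and every $0<q<\infty$, and over an arbitrary Orlicz space. The only condition linking the kernel to the basic space is the necessary one, that the potentials be bounded. This removes the additional hypotheses from a theorem of Bakhtigareeva, Goldman and Haroske, and shows exactly when their formula is valid. For a general rearrangement-invariant space we obtain a variational formula and explicit upper and lower bounds.
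\end{abstract}

\section{Introduction}

We study the smoothness of generalized Bessel potentials $u=G*f$, where $f$ runs through a basic space $E$ on $\rn$. Smoothness is measured by a lattice norm of the modulus $\omega_k(u;\cdot)$, and we look for the smallest resulting Calder\'on space that contains all potentials. Bakhtigareeva, Goldman and Haroske \cite[Thms.~4.3, 6.1, 6.8]{BGH} found it for $E=\Lambda_q(v)$, $1\le q<\infty$, under growth conditions on the kernel and the weight, which are recalled in Remark~\ref{rem-AB}. Their work builds on \cite{GH,GM1,GM2,GZ,BG}. Classical Bessel potentials over Lorentz--Karamata spaces were treated earlier in \cite{GNO}, and \cite{Al} estimates the modulus over weighted Lorentz spaces. For Sobolev and fractional Sobolev spaces over Orlicz spaces, the optimal uniform majorants of the modulus are known \cite{CR,ACPS}.

Here we solve the problem for all weighted Lorentz spaces and all Orlicz spaces. We keep the standing assumptions of \cite{BGH} on the kernel and add no others. In general the answer differs from the formula in \cite{BGH}. The proofs rest on the observation that the integral kernel governing $\omega_k$ has monotone ratios, that is, it is totally positive of order two \cite{Ka}. This allows a discretization modelled on the one for quasi-concave functions \cite{Ja,GP,KMT}.

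Section~\ref{s2} fixes the setting and quotes the known estimates for $\omega_k$. Section~\ref{s3} expresses the optimal norm as an extremal problem. The main results are stated in Section~\ref{s4}: Theorem~\ref{thm-L} for Lorentz spaces, Theorem~\ref{thm-crit} on the validity of the earlier formula, Theorem~\ref{thm-O} for Orlicz spaces, and Theorem~\ref{thm-R} for general spaces. We prepare their proofs in Section~\ref{s5} and complete them in Section~\ref{s6}. Examples follow in Section~\ref{s7}.

\section{Preparations}\label{s2}

Fix $n,k\in\mathbb N$ and $0<T<\infty$, and put $\theta=k/n$. Monotonicity is meant in the wide sense. We write $\lesssim$ and $\simeq$ for one-sided and two-sided estimates with constants independent of the variables and functions involved. Put $q'=q/(q-1)$ for $q>1$ and $q'=\infty$ for $q\le1$. We often use the elementary inequality
\begin{equation}\label{conv}
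\Big\|\Big(\sum_j \rho^{|m-j|}d_j\Big)_m\Big\|_{\ell_q}\le c(\rho,q)\|d\|_{\ell_q},\qquad 0<\rho<1,\quad 0<q\le\infty .
\end{equation}

\subsection{Function spaces}

The \emph{basic space} $E$ is either a rearrangement-invariant Banach function space (RIS) on $\rn$, see \cite{BS}, or a Lorentz space $\Lambda_q(v)$ with
\[
\|f\|_{\Lambda_q(v)}=\Big(\int_0^\infty f^*(t)^qv(t)\dint t\Big)^{1/q},\qquad 0<q<\infty .
\]
Here $f^*$ is the decreasing rearrangement, $v>0$, and $V(t)=\int_0^tv<\infty$. We do not assume that this functional is equivalent to a norm or a quasi-norm; an embedding always means the corresponding inequality. Let $\D$ be the cone of non-negative decreasing functions on $(0,T)$. For $\sigma\in\D$ we denote by $\|\sigma\|_E$ the norm of a function whose rearrangement is $\sigma\chi_{(0,T)}$ a.e.

An \emph{ideal space} is a quasi-normed space $X$ of measurable functions on $(0,T)$ with a monotone quasi-norm and the Fatou property: $0\le h_j\uparrow h$ implies $\|h_j\|_X\uparrow\|h\|_X$. As usual, $\|h\|_X=\infty$ for $h\notin X$. The generalized Banach function spaces (GBFS) of \cite[Def.~3.1]{BGH} are ideal spaces. A normed ideal space is a GBFS if it embeds into $L_\infty$ and contains a positive function.

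\subsection{Potentials and their moduli of continuity}

Let $G(x)=\Phi(|x|)$, where $\Phi\in C^k(0,\infty)$ is positive and decreasing, and $G\in L_1(\rn)$. Put $\Phi_j=(z^{-1}\frac{\mathrm d}{\mathrm dz})^j\Phi$. As in \cite[Thm.~2.6]{BGH}, we assume that for some $a_1,a_2,\delta_1,z_1>0$ and all $1\le j\le k$,
\begin{equation}\label{kernel}
\begin{aligned}
z^{2j}|\Phi_j(z)|&\le a_1\Phi(z),\quad (-1)^kz^k\Phi^{(k)}(z)\ge\delta_1\Phi(z), &&0<z\le z_1,\\
z^{2j}|\Phi_j(z)|&\le a_2z^k\Phi(z), &&z>z_1 .
\end{aligned}
\end{equation}
Let $\varphi(\tau)=\Phi((\tau/|B_1|)^{1/n})$, where $|B_1|$ is the volume of the unit ball. The classical Bessel kernel of order $0<\alpha<n$ is of this type, with $\varphi(\tau)\simeq\tau^{\alpha/n-1}$ on $(0,T]$.

The space $H_E^G$ consists of all $u=G*f$, $f\in E$, and $\|u\|_{H_E^G}$ is the infimum of $\|f\|_E$ over these representations. Let $C$ be the space of bounded uniformly continuous functions on $\rn$, and $\omega_k(u;t)=\sup_{|y|\le t}\|\Delta_y^ku\|_C$. Define
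\[
\Omega(t,\tau)=\varphi(\tau)\min\{1,(t/\tau)^\theta\},\qquad
S\sigma(t)=\int_0^T\Omega(t,\tau)\sigma(\tau)\dint\tau,\qquad t,\tau\in(0,T].
\]

\begin{theorem}[{\cite{GM1,GM2}; see \cite[Sect.~2.2, Rems.~2.7, 2.8]{BGH}}]\label{thm-known}
If $\int_0^T\varphi f^*<\infty$, then $u=G*f\in C$ and
\[
\|u\|_C\lesssim\int_0^T\varphi f^*,\qquad \omega_k(u;t^{1/n})\lesssim Sf^*(t),\quad 0<t<T.
\]
Conversely, if $\sigma\in\D$ and $\int_0^T\varphi\sigma<\infty$, then there is $f$ with $f^*\le\sigma\chi_{(0,T)}$ and $\omega_k(G*f;t^{1/n})\gtrsim S\sigma(t)$ for all $0<t<T$.
\end{theorem}

This is the cited result applied to the RIS with norm $\int_0^T\varphi f^*$. The kernel used there, $\varphi(\tau)/(1+(\tau/t)^\theta)$, lies between $\Omega/2$ and $\Omega$. From now on we assume
\begin{equation}\label{E}
\int_0^T\varphi\sigma\lesssim\|\sigma\|_E,\qquad\sigma\in\D .
\end{equation}
This is equivalent to $H_E^G\hookrightarrow C$. Sufficiency is contained in Theorem~\ref{thm-known}, and necessity follows by evaluating $G*f$ at $0$ for radially decreasing $f$.

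\begin{lemma}\label{lem-decay}
There is $\gamma\in(0,1)$ with $\varphi(\gamma\tau)\ge2\varphi(\tau)$ for $0<\tau\le T$.
\end{lemma}

\begin{proof}
Let $(k+1)z\le z_1$. For some $\zeta\in[z,(k+1)z]$ we have
\[
2^k\big(\Phi(z)-\Phi((k+1)z)\big)\ge(-1)^k\Delta_z^k\Phi(z)=(-1)^kz^k\Phi^{(k)}(\zeta)\ge\delta_1(k+1)^{-k-a_1}\Phi(z).
\]
The last step uses \eqref{kernel}, in particular $z|\Phi'(z)|\le a_1\Phi(z)$. Hence $\Phi((k+1)z)\le(1-c)\Phi(z)$ with $c>0$. Iteration gives the claim for small $\tau$, and also $\varphi(0+)=\infty$. Decreasing $\gamma$ takes care of the remaining $\tau$.
\end{proof}

\section{Embeddings into Calder\'on spaces}\label{s3}

For an ideal space $X$, the Calder\'on space $\Lambda^k(C;X)$ is defined by the finiteness of
\[
\|u\|_{\Lambda^k(C;X)}=\|u\|_C+\|\omega_k(u;t^{1/n})\|_X .
\]
We call $X_0$ and $\Lambda^k(C;X_0)$ \emph{optimal} if $H_E^G\hookrightarrow\Lambda^k(C;X_0)$, and if $H_E^G\hookrightarrow\Lambda^k(C;X)$ implies $X_0\hookrightarrow X$ for every ideal space $X$. For measurable $h$ put
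\[
[h]_E=\sup_{0<\ve<T}\ \inf\{\|\sigma\|_E:\ \sigma\in\D,\ |h|\le S\sigma\text{ a.e. on }(\ve,T)\}.
\]
For an RIS, the next statement is the primal counterpart of the formula for the associate norm in \cite{GZ} and \cite[Sect.~5.1]{BGH}.

\begin{proposition}\label{prop}
For an ideal space $X$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $H_E^G\hookrightarrow\Lambda^k(C;X)$;
\item[\rm(ii)] $\|S\sigma\|_X\lesssim\|\sigma\|_E$ for $\sigma\in\D$;
\item[\rm(iii)] $\|h\|_X\lesssim[h]_E$ for all $h$.
\end{itemize}
Hence an ideal space whose quasi-norm is equivalent to $[\,\cdot\,]_E$ is optimal. If $E$ is an RIS, then $[\,\cdot\,]_E$ itself is the norm of a GBFS.
\end{proposition}

\begin{proof}
The two halves of Theorem~\ref{thm-known} give (iii)$\Rightarrow$(i) and (i)$\Rightarrow$(ii). Condition (ii) yields $\|h\chi_{(\ve,T)}\|_X\lesssim[h]_E$, and the Fatou property gives (iii) with the same constant.

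Let $E$ be an RIS. Then $[\,\cdot\,]_E$ is monotone, homogeneous and subadditive. Also $\|h\|_{L_\infty}\lesssim[h]_E$ by \eqref{E}, and $[S1]_E<\infty$. To check the Fatou property, let $0\le h_j\uparrow h$ and $[h_j]_E<\lambda$. Fix $\ve$, and choose $\sigma_j\in\D$ with $\|\sigma_j\|_E<\lambda$ and $h_j\le S\sigma_j$ a.e. on $(\ve,T)$. The functions $S\sigma_j$ are uniformly bounded, and $S\sigma_j(s)\le S\sigma_j(t)\le(t/s)^\theta S\sigma_j(s)$ for $s<t$. So a subsequence converges uniformly on $[\ve,T]$, and its limit majorizes $h$ a.e. there. Thus for each $\eta>0$ there is $j$ with $h\le S(\sigma_j+\eta)$ a.e. on $(\ve,T)$. It follows that $[h]_E\le\lambda$.
\end{proof}

\section{The optimal Calder\'on space, I: results}\label{s4}

\subsection{Lorentz spaces}

Let $E=\Lambda_q(v)$. For $t,x\in(0,T]$ put $F_t(x)=\int_0^x\Omega(t,\tau)\dint\tau$. For $F\ge0$ on $(0,T]$ put
\[
N(F)=\begin{cases}\displaystyle\sup_{0<x\le T}F(x)V(x)^{-1/q},&q\le1,\\[3mm]
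\displaystyle\Big(\int_0^T\Big(\frac{F(x)}{V(x)}\Big)^{q'}v(x)\dint x+F(T)^{q'}V(T)^{1-q'}\Big)^{1/q'},&q>1.\end{cases}
\]
Condition \eqref{E} is equivalent to $N(F_T)<\infty$, by Lemma~\ref{lem-disc} below. Define
\begin{equation}\label{defs}
\Psi(t)=N(F_t),\qquad e_t=\frac{F_t}{\Psi(t)},\qquad\kappa(s,t)=N\big(\min\{e_s,e_t\}\big).
\end{equation}
For $s<t$ we have $F_s\le F_t\le(t/s)^\theta F_s$. Consequently
\begin{equation}\label{cont}
\Psi(s)\le\Psi(t)\le(t/s)^\theta\Psi(s),\qquad (s/t)^\theta\le e_s/e_t\le(t/s)^\theta .
\end{equation}
Thus $\kappa$ is continuous, and $(s/t)^\theta\le\kappa(s,t)\le1=\kappa(t,t)$ for $s\le t$.

\begin{definition}\label{def-adm}
Let $T=t_0>t_1>\dots$ be an infinite sequence of positive numbers, or a finite sequence ending with $0$. Put $I_m=[t_{m+1},t_m]\setminus\{0\}$. The sequence is \emph{admissible} if, for some $\delta>0$ and $R\in\mathbb N$,
\begin{itemize}
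\item[(a)] $\kappa(s,t_m)\ge\delta$ for all $m$ and all $s\in I_m$;
\item[(b)] $\kappa(t_{m+R},t_m)\le1/5$ whenever $t_{m+R}$ is defined and positive.
\end{itemize}
For an admissible sequence we put $\beta_m(h)=\|h/\Psi\|_{L_\infty(I_m)}$.
\end{definition}

By (b), $t_{m+R}\le5^{-1/\theta}t_m$, so the intervals $I_m$ cover $(0,T]$. An admissible sequence always exists. Namely, let $t_{m+1}$ be the largest $s\in(0,t_m)$ with $\kappa(s,t_m)=1/5$, and let $t_{m+1}=0$ if there is none. This \emph{canonical} sequence has $\delta=1/5$ and $R=1$.

\begin{theorem}\label{thm-L}
Let $0<q<\infty$, let $v$ be any weight, and let $E=\Lambda_q(v)$ satisfy \eqref{E}. For every admissible sequence,
\begin{equation}\label{block}
[h]_E\simeq\|\beta(h)\|_{\ell_q},
\end{equation}
with constants depending only on $q,\delta,R$. Hence the optimal Calder\'on space has the (quasi-)norm
\begin{equation}\label{main}
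\|u\|_C+\bigg(\sum_m\ \sup_{t\in I_m}\Big(\frac{\omega_k(u;t^{1/n})}{\Psi(t)}\Big)^q\bigg)^{1/q}.
\end{equation}
For $q>1$ we also have the closed formula
\begin{equation}\label{closed}
[h]_E\simeq N(B_h)^{1/(q-1)},\qquad B_h(x)=\esssup_{0<t<T}\frac{|h(t)|^{q-1}}{\Psi(t)^q}\,F_t(x),
\end{equation}
with constants depending only on $q$.
\end{theorem}

Using the canonical sequence and \eqref{cont}, we obtain in particular
\begin{equation}\label{char}
[\chi_{(t,t')}]_E\simeq1/\Psi(t),\qquad t<t'\le\min\{2t,T\}.
\end{equation}

To compare with \cite{BGH}, let $1\le q<\infty$ and $W(x)=V(x)^{-1}\int_0^x\varphi$. Put
\[
\Psi_1(t)=\sup_{x\le t}W(x),\qquad\Psi_q(t)=\Big(\int_0^tW^{q'}v\Big)^{1/q'}\quad(q>1).
\]
Since $F_t(x)=F_T(x)=\int_0^x\varphi$ for $x\le t$, we have $\Psi_q\le\Psi$. If $\Psi_q(0+)=0$, which is automatic for $q>1$, choose $T_1$ with $\Psi_q(T_1)=\Psi_q(T)/2$ and put
\[
\|h\|_*=\bigg(\int_0^T\Big(\frac{\|h\|_{L_\infty(0,t)}}{\Psi_q(t)}\Big)^q\frac{\dint\Psi_q(t)}{\Psi_q(t)}\bigg)^{1/q}+\frac{\|h\|_{L_\infty(T_1,T)}}{\Psi_q(T)} .
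\]

\begin{remark}\label{rem-AB}
Theorem~4.3 of \cite{BGH} says that the optimal norm is $\|\cdot\|_*$, or that of $L_\infty$ if $q=1$ and $\Psi_1(0+)>0$. It assumes that $\Lambda_q(v)$ is normable and that one of the following holds for some $\ve>0$.
\begin{itemize}
\item[(A)] $\int_t^T\tau^{-\theta}\varphi\dint\tau\lesssim t^{-\theta}\int_0^t\varphi$, and $t^{-\ve}V(t)$ increases.
\item[(B)] $\int_0^t\tau^{-\theta}\varphi\dint\tau\lesssim t^{1-\theta}\varphi(t)$, and $t^\ve\|\tau^{1-\theta}\varphi/V\|_{L_{q'}((t,T),v\dint\tau)}$ decreases.
\end{itemize}
Theorem~6.8 of \cite{BGH} adds the case where $t^{1-\theta}\varphi(t)$ is slowly varying and $t^{-\ve}V(t)$ increases.
\end{remark}

\begin{theorem}\label{thm-crit}
Let $1\le q<\infty$, and let $E=\Lambda_q(v)$ satisfy \eqref{E}.
\begin{itemize}
\item[\rm(i)] If $q=1$ and $\Psi_1(0+)>0$, then $L_\infty(0,T)$ is optimal.
\item[\rm(ii)] If $q=1$ and $\Psi_1(0+)=0$, then $\|\cdot\|_*$ is optimal if, and only if,
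\[
\int_0^TF_t(x)\frac{\dint\Psi_1(t)}{\Psi_1(t)^2}\lesssim V(x),\qquad 0<x\le T.
\]
\item[\rm(iii)] If $q>1$, then $\|\cdot\|_*$ is optimal if, and only if, $\Psi\lesssim\Psi_q$ on $(0,T]$.
\end{itemize}
\end{theorem}

\subsection{Orlicz spaces}

Let $A:[0,\infty)\to[0,\infty]$ be a Young function. That is, $A$ is convex and left-continuous, $A(0)=0$, and $A$ is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. Let $\tA$ be its conjugate, with $\tA(\infty)=\infty$, and let $E=L_A(\rn)$ carry the Luxemburg norm. Then \eqref{E} means that $\int_0^T\tA(c\varphi)<\infty$ for some $c>0$. Put $\eta(s)=\tA(s)/s$ and $\eta(0)=\eta(0+)$. With the convention $\inf\emptyset=\infty$, define
\begin{gather*}
\psi_t(c)=\int_0^T\Omega(t,\tau)\,\eta\big(c\,\Omega(t,\tau)\big)\dint\tau,\qquad
c_h(t)=\inf\{c\ge0:\psi_t(c)\ge|h(t)|\},\\
b_h(\tau)=\esssup_{0<t<T}\,c_h(t)\,\Omega(t,\tau),\qquad
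\|h\|_\circ=\inf\Big\{\lambda>0:\int_0^T\tA(b_{h/\lambda})\dint\tau\le1\Big\}.
\end{gather*}

\begin{theorem}\label{thm-O}
Let $A$ be any Young function such that $E=L_A(\rn)$ satisfies \eqref{E}. With $\gamma$ from Lemma~\ref{lem-decay},
\[
[h]_E\le\|h\|_\circ\le32\gamma^{-1}[h]_E .
\]
Hence the norm of the optimal Calder\'on space is equivalent to $\|u\|_C+\|\omega_k(u;t^{1/n})\|_\circ$.
\end{theorem}

\subsection{General rearrangement-invariant spaces}

For an arbitrary RIS, Proposition~\ref{prop} gives the optimal norm, but we do not obtain a closed formula for it. The next theorem gives explicit bounds. It also shows that the norm cannot be computed by applying $\|\cdot\|_E$ to one fixed transform of $h$.

In part (i), we define $\Psi$, $e_t$, $\kappa$ and $\beta(h)$ by \eqref{defs} and Definition~\ref{def-adm}, with $\Omega(t,\cdot)$ in place of $F_t$ and with $N$ the associate norm of $E$ on $(0,T)$. Then \eqref{cont} and the construction of the canonical sequence are unchanged.

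\begin{theorem}\label{thm-R}
\begin{itemize}
\item[\rm(i)] Let $E$ be an RIS with \eqref{E}. Suppose that for disjointly supported $f_j$,
\[
\big\|(\|f_j\|_E)_j\big\|_{\ell_r}\lesssim\Big\|\sum_jf_j\Big\|_E\lesssim\big\|(\|f_j\|_E)_j\big\|_{\ell_p},
\]
where $1\le p\le r\le\infty$; this always holds for $p=1$, $r=\infty$. Then $\|\beta(h)\|_{\ell_r}\lesssim[h]_E\lesssim\|\beta(h)\|_{\ell_p}$.
\item[\rm(ii)] Let $G$ be a classical Bessel kernel of order $0<\alpha<n$. There is no map $h\mapsto f_h$ such that $[h]_E\simeq\|f_h\|_E$ for every RIS $E$ with \eqref{E}, even with constants depending on $E$.
\end{itemize}
\end{theorem}

\section{Families with monotone ratios}\label{s5}

For $s<t$, the ratio $\Omega(t,\tau)/\Omega(s,\tau)$ equals $1$ on $(0,s]$, $(\tau/s)^\theta$ on $[s,t]$, and $(t/s)^\theta$ on $[t,T]$. So it increases in $\tau$. The ratio $F_t(x)/F_s(x)$ is a weighted mean of this function over $(0,x)$, so it increases too. Thus both versions of the family $\{e_t\}$ consist of positive finite functions satisfying
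\begin{equation}\label{TP}
N(e_t)=1,\qquad e_t/e_s\ \text{ increases on $(0,T]$ whenever }s<t .
\end{equation}
The next two lemmas use only \eqref{TP} and the fact that $N$ is monotone, homogeneous and subadditive.

\begin{lemma}\label{lem-between}
If $s\le t\le u$, then
\[
\tfrac12\min\{e_s,e_u\}\le e_t\le\kappa(s,u)^{-1}\max\{e_s,e_u\}.
\]
\end{lemma}

\begin{proof}
Fix $x$, and write $e_t(x)=\lambda\min\{e_s(x),e_u(x)\}$. By \eqref{TP}, $e_t\le\lambda e_s$ on $(0,x]$ and $e_t\le\lambda e_u$ on $[x,T]$. Applying $N$ gives $1\le2\lambda$.

Now write $e_t(x)=\mu\max\{e_s(x),e_u(x)\}$. Then $e_t\ge\mu e_u$ on $(0,x]$ and $e_t\ge\mu e_s$ on $[x,T]$. Hence $1\ge\mu\kappa(s,u)$.
\end{proof}

\begin{lemma}\label{lem-sep}
Let $T\ge u_0>\dots>u_M>0$ and $\kappa(u_{m+1},u_m)\le1/5$ for $m<M$. Put $g_m=e_{u_m}$ and $g_{-1}=g_{M+1}=0$. There is a partition of $(0,T]$ into intervals $D_0,\dots,D_M$ such that
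\[
g_m\le2^{1-|m-j|}(g_j+g_{j+1})\quad\text{on }D_j,\qquad0\le m,j\le M .
\]
\end{lemma}

\begin{proof}
For each $m$ there is a point $y_m$ at which $g_m>2\max\{g_{m-1},g_{m+1}\}$. Otherwise
\[
g_m\le2\min\{g_m,g_{m-1}\}+2\min\{g_m,g_{m+1}\}
\]
everywhere, and applying $N$ gives $1\le4/5$.

For $m<M$ the ratio $g_m/g_{m+1}$ increases. It exceeds $2$ at $y_m$ and is below $1/2$ at $y_{m+1}$. Hence $y_{m+1}<y_m$, and
\[
g_{m+1}\le\tfrac12g_m\ \text{ on }[y_m,T],\qquad g_m\le\tfrac12g_{m+1}\ \text{ on }(0,y_{m+1}].
\]
Let $D_j=(y_{j+1},y_j]$, where $y_{M+1}=0$ and $y_0$ is replaced by $T$. On $D_j$, iteration gives $g_m\le2^{j+1-m}g_{j+1}$ for $m>j$, and $g_m\le2^{m-j}g_j$ for $m\le j$.
\end{proof}

For Orlicz spaces we need a version of the classical covering lemma for intervals.

\begin{lemma}\label{lem-cover}
Let $g_1,\dots,g_M$ be positive functions on $(0,T)$ such that every ratio $g_i/g_j$ is monotone, and let $b=\max_ig_i$. There is a set $I$ of indices with
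\[
b\le2\max_{i\in I}g_i,\qquad\sum_{i\in I}g_i\le8b .
\]
\end{lemma}

\begin{proof}
Discard the functions that are nowhere equal to $b$. For the others choose $z_i$ with $g_i(z_i)=b(z_i)$. The sets $U_i=\{g_i>b/2\}=\bigcap_j\{g_i/g_j>1/2\}$ are intervals, they cover $(0,T)$, and $z_i\in U_i$. Let $I$ index a minimal subcover. The first inequality follows.

Each interval of the subcover contains a point lying in no other one. Renumber $I$ in the order of these points. Then $U_i$ lies strictly to the left of $U_{i+2}$. Hence $z_i<z_{i+2}$, and the monotone function $g_i/g_{i+2}$ is at least $2$ at $z_i$ and at most $1/2$ at $z_{i+2}$. Therefore
\[
g_{i+2}\le\tfrac12g_i\ \text{ on }(0,z_i],\qquad g_i\le\tfrac12g_{i+2}\ \text{ on }[z_{i+2},T).
\]
Fix $x$, and split $I$ into four classes according to the parity of $i$ and to whether $z_i\le x$. In each class the values $g_i(x)$ are dominated by a geometric progression with sum at most $2b(x)$.
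\end{proof}

Finally, let $E=\Lambda_q(v)$. Define $x_i$ by $V(x_i)=2^{-i}V(T)$ for $i\ge0$. For sequences $\xi\ge0$ and functions $F\ge0$ put
\[
\langle\xi,F\rangle=\sum_i\xi_iF(x_i)V(x_i)^{-1/q},\qquad
N_0(F)=\big\|\big(F(x_i)V(x_i)^{-1/q}\big)_i\big\|_{\ell_{q'}} .
\]
For every $q>0$, $N_0(F)$ is the supremum of $\langle\xi,F\rangle$ over $\|\xi\|_{\ell_q}\le1$. The following lemma is a standard discrete form of duality for decreasing functions; compare \cite{Sa,GP}.

\begin{lemma}\label{lem-disc}
With constants depending only on $q$, the following hold.
\begin{itemize}
\item[\rm(i)] $N(F)\simeq N_0(F)$ for increasing $F\ge0$.
\item[\rm(ii)] For $\sigma\in\D$ there is $\xi\ge0$ with $\|\xi\|_{\ell_q}\lesssim\|\sigma\|_E$ and $S\sigma(t)\le\langle\xi,F_t\rangle$ for all $t$.
\item[\rm(iii)] For $\xi\ge0$ there is $\sigma\in\D$ with $\|\sigma\|_E\lesssim\|\xi\|_{\ell_q}$ and $S\sigma(t)=\langle\xi,F_t\rangle$ for all $t$.
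\end{itemize}
\end{lemma}

\begin{proof}
(i) On $[x_{i+1},x_i]$ we have $F(x_{i+1})\le F\le F(x_i)$ and $V\simeq V(x_i)$, and this interval has $v$-measure $V(x_i)/2$. For $q>1$, the last term in $N(F)$ supplies the index $i=0$.

(ii) Take $\xi_i=\sigma(x_{i+1})V(x_i)^{1/q}$. Then $\sigma\le\sum_i\sigma(x_{i+1})\chi_{(0,x_i]}$ and $\xi_i^q\le4\int_{x_{i+2}}^{x_{i+1}}\sigma^qv$.

(iii) Take $\sigma=\sum_i\xi_iV(x_i)^{-1/q}\chi_{(0,x_i)}$. On $[x_{j+1},x_j)$ we have $V(x_j)^{1/q}\sigma=\sum_{i\le j}2^{-(j-i)/q}\xi_i$. Now apply \eqref{conv}.
\end{proof}

\section{The optimal Calder\'on space, II: proofs}\label{s6}

\begin{proof}[Proof of Theorem~\ref{thm-L}]
\emph{Step 1.} We show that $\|\beta(h)\|_{\ell_q}\lesssim[h]_E$. The left-hand side is the quasi-norm of an ideal space. By Proposition~\ref{prop}, it is enough to bound $\|\beta(S\sigma)\|_{\ell_q}$ by a multiple of $\|\sigma\|_E$.

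Take $\xi$ from Lemma~\ref{lem-disc}(ii), so that $S\sigma(t)/\Psi(t)\le\langle\xi,e_t\rangle$. Put $w_m=\langle\xi,e_{t_m}\rangle$ when $t_m>0$. Fix $0\le l<R$. By (b), Lemma~\ref{lem-sep} applies to any finite string of positive points $u_m=t_{l+mR}$, $0\le m\le M$. Put $d_j=(\sum_{x_i\in D_j}\xi_i^q)^{1/q}$. Since $N_0(g_j)\lesssim1$, we get
\[
w_{l+mR}=\langle\xi,g_m\rangle\le\sum_j2^{1-|m-j|}d_j\big(N_0(g_j)+N_0(g_{j+1})\big)\lesssim\sum_j2^{-|m-j|}d_j .
\]
Moreover $\|d\|_{\ell_q}=\|\xi\|_{\ell_q}$. Apply \eqref{conv}, let $M$ increase, and sum over $l$. This gives $\|w\|_{\ell_q}\lesssim\|\xi\|_{\ell_q}$.

If $t_{m+1}>0$, then (a) and Lemma~\ref{lem-between} give $\beta_m(S\sigma)\le\delta^{-1}(w_m+w_{m+1})$. There is at most one $m$ with $t_{m+1}=0$, and for it we use $\langle\xi,e_t\rangle\lesssim\|\xi\|_{\ell_q}$. Hence $\|\beta(S\sigma)\|_{\ell_q}\lesssim\|\xi\|_{\ell_q}\lesssim\|\sigma\|_E$.

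\emph{Step 2.} We prove the converse. Let $\beta(h)\in\ell_q$ and $0<\ve<T$. For each of the finitely many $m$ with $t_m>\ve$, put
\[
s_m=\max\{t_{m+1},\ve\},\qquad f_m=\min\{e_{s_m},e_{t_m}\}.
\]
The function $f_m$ increases, and $N(f_m)\ge\delta$ by (a). By Lemma~\ref{lem-disc}(i) there is $\xi^{(m)}\ge0$ with $\|\xi^{(m)}\|_{\ell_q}\le1$ and $\langle\xi^{(m)},f_m\rangle\ge c(q)\delta$.

Let $\xi=\max_m\beta_m(h)\xi^{(m)}$, taken coordinatewise. Then $\|\xi\|_{\ell_q}\le\|\beta(h)\|_{\ell_q}$. By Lemma~\ref{lem-between}, for a.e. $t\in[s_m,t_m]$,
\[
\langle\xi,F_t\rangle\ge\tfrac12\Psi(t)\beta_m(h)\langle\xi^{(m)},f_m\rangle\ge\tfrac12c(q)\delta\,|h(t)| .
\]
These intervals cover $[\ve,T]$. Lemma~\ref{lem-disc}(iii) now yields $[h]_E\lesssim\|\beta(h)\|_{\ell_q}$. This proves \eqref{block}, and \eqref{main} follows from Proposition~\ref{prop}.

\emph{Step 3.} Let $q>1$, and use the canonical sequence. Put $\bar e_m=\sup_{t\in I_m}e_t$. Lemma~\ref{lem-between} gives $N(\sup_{s\le t\le t_m}e_t)\le10$ for every $s\in I_m$. Hence $N(\bar e_m)\le10$, by monotone convergence if $t_{m+1}=0$. Since $B_h\le\sup_m\beta_m(h)^{q-1}\bar e_m$, we obtain
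\[
N(B_h)^{q'}\le10^{q'}\sum_m\beta_m(h)^q\lesssim[h]_E^q .
\]

Conversely, $B_h$ is increasing. Put $\xi_i=(B_h(x_i)V(x_i)^{-1/q})^{q'-1}$, so that $\|\xi\|_{\ell_q}^q=N_0(B_h)^{q'}\simeq N(B_h)^{q'}$. For a.e. $t$ and all $i$,
\[
\xi_i\ge\frac{|h(t)|}{\Psi(t)}\big(e_t(x_i)V(x_i)^{-1/q}\big)^{q'-1}.
\]
Therefore $\langle\xi,F_t\rangle\ge|h(t)|N_0(e_t)^{q'}\gtrsim|h(t)|$. Lemma~\ref{lem-disc}(iii) gives $[h]_E^q\lesssim N(B_h)^{q'}$, and \eqref{closed} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
\emph{Step 1.} For $q=1$ and $0<y\le T$, put $\sigma_y=\chi_{(0,y)}/F_T(y)$. Then $S\sigma_y=1$ on $[y,T]$ and $\|\sigma_y\|_E=1/W(y)$. In case (i) there are arbitrarily small $y$ with $W(y)\ge\Psi_1(0+)/2$, so $[h]_E\lesssim\|h\|_{L_\infty}$. The reverse estimate follows from \eqref{E}.

In the other cases $\Psi_q$ is positive and continuous, and $\Psi_q(0+)=0$. Choose $s_0=T$, $s_1=T_1$, and in general $s_m$ with $\Psi_q(s_m)=2^{-m}\Psi_q(T)$. Each interval $J_m=[s_{m+1},s_m]$ has measure $\log2$ with respect to $\mathrm d\Psi_q/\Psi_q$. For $t\in J_m$,
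\[
\|h\|_{L_\infty(J_{m+1})}\le\|h\|_{L_\infty(0,t)}\le\sum_{j\ge m}\|h\|_{L_\infty(J_j)} .
\]
Together with \eqref{conv} this gives
\begin{equation}\label{star}
\|h\|_*\simeq\big\|\big(\|h/\Psi_q\|_{L_\infty(J_m)}\big)_m\big\|_{\ell_q}.
\end{equation}
By Proposition~\ref{prop} and Theorem~\ref{thm-L}, $\|\cdot\|_*$ is optimal exactly when it is equivalent to $[\,\cdot\,]_E$.

\emph{Step 2.} Consider (ii). Choose $y_m\le s_{m+1}$ with $W(y_m)\ge\Psi_1(s_m)/4$. The function $\sigma=\sum_m\|h\|_{L_\infty(J_m)}\sigma_{y_m}$ satisfies $S\sigma\ge|h|$ a.e., and $\|\sigma\|_E\lesssim\|h\|_*$ by \eqref{star}. So $[h]_E\lesssim\|h\|_*$ always holds.

The reverse estimate is equivalent to $\|S\sigma\|_*\lesssim\|\sigma\|_E$ on $\D$. Since $S\sigma$ is increasing and continuous, both sides are integrals of $\sigma$ against fixed non-negative functions. By the layer-cake formula it suffices to test $\sigma=\chi_{(0,x)}$. For this function $\|\sigma\|_E=V(x)$ and
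\[
\|S\sigma\|_*=\int_0^TF_t(x)\frac{\dint\Psi_1(t)}{\Psi_1(t)^2}+\frac{F_T(x)}{\Psi_1(T)} .
\]
The last term is at most $V(x)$, which proves (ii).

\emph{Step 3.} Consider (iii). For $t'>t$ close to $t$, \eqref{star} gives $\|\chi_{(t,t')}\|_*\simeq1/\Psi_q(t)$. Comparison with \eqref{char} proves necessity.

Now suppose that $\Psi\le K\Psi_q$. By \eqref{block} and \eqref{star}, it suffices to show that $\{s_m\}$ is admissible. For $s\in J_m$ we have $\min\{e_s,e_{s_m}\}\ge F_T/\Psi(s_m)$ on $(0,s]$. Hence $\kappa(s,s_m)\ge\Psi_q(s)/\Psi(s_m)\ge1/(2K)$, which is (a).

For (b), consider the probability measures $P_t(Y)=N(e_t\chi_Y)^{q'}$ on $(0,T]$. For $j\ge1$,
\[
P_{s_j}\big((s_{j+1},s_j]\big)\ge p_0:=(1-2^{-q'})K^{-q'} .
\]
If $s\le s_j$, the density $\mathrm dP_s/\mathrm dP_{s_j}=(e_s/e_{s_j})^{q'}$ decreases. Comparing it with its value at $s_j$ gives $P_s((s_{j+1},s_j])\ge p_0P_s((s_j,T])$. Thus
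\[
P_s\big((s_j,T]\big)\le(1+p_0)^{-1}P_s\big((s_{j+1},T]\big).
\]
Let $l\ge1$, and iterate this for $s=s_{m+2l}$ and $m+l\le j<m+2l$. We obtain
\[
\kappa(s_{m+2l},s_m)^{q'}\le P_{s_m}\big((0,s_{m+l}]\big)+P_{s_{m+2l}}\big((s_{m+l},T]\big)\le2^{-lq'}+(1+p_0)^{-l}.
\]
So (b) holds with $R=2l$ for large $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-O}]
\emph{Step 1.} If $b\ge0$ and $b(\gamma\tau)\ge2b(\tau)$ on $(0,T)$, a change of variables gives
\begin{equation}\label{dil}
\int_0^T\tA(2b)\le\gamma^{-1}\int_0^T\tA(b).
\end{equation}
By Lemma~\ref{lem-decay}, this applies to the functions $c\,\Omega(t,\cdot)$ and to their maxima. Hence \eqref{E} implies $\int_0^T\tA(c\varphi)<\infty$ for all $c>0$. Since $\varphi$ is unbounded, $\tA$ is finite. It follows that $\eta$ and $\psi_t$ are finite, continuous and increasing on $[0,\infty)$. In particular, $\psi_t(c_h(t))\ge|h(t)|$ whenever $c_h(t)<\infty$. The function $c_h$ is measurable because $\psi_t(c)$ is monotone in $t$. We also note that
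\[
A(\eta(s))=\sup_{r\ge0}r\big(\eta(s)-\eta(r)\big)\le\tA(s).
\]

\emph{Step 2.} Suppose that $\int_0^T\tA(b_h)\le1$. The decreasing function $b_h$ is then finite on $(0,T)$. The function $\sigma=\eta(b_h)\in\D$ satisfies $\int_0^TA(\sigma)\le1$, so $\|\sigma\|_E\le1$. For a.e. $t$ we have $b_h\ge c_h(t)\Omega(t,\cdot)$ at all rational points, and hence everywhere by monotonicity of $b_h$ and continuity of $\Omega(t,\cdot)$. Thus $S\sigma(t)\ge\psi_t(c_h(t))\ge|h(t)|$, and $[h]_E\le1$. By homogeneity, $[h]_E\le\|h\|_\circ$ in general.

\emph{Step 3.} Let $[h]_E<\gamma/32$ and $0<\ve<T$. Choose $\sigma\in\D$ with $\|\sigma\|_E<\gamma/32$ and $|h|\le S\sigma$ a.e. on $(\ve,T)$. By convexity, $\int_0^TA(32\sigma)\le\gamma$. Let $\mathcal B$ be the family of all functions $g=c\,\Omega(t,\cdot)$, $c>0$, such that
\[
\int_0^T\tA(g)\le\int_0^T\sigma g .
\]
Let $b$ be the maximum of finitely many $g_i\in\mathcal B$, and take $I$ from Lemma~\ref{lem-cover}. By that lemma and Young's inequality,
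\[
\int_0^T\tA(b/2)\le\sum_{i\in I}\int_0^T\tA(g_i)\le8\int_0^T\sigma b\le\frac12\int_0^TA(32\sigma)+\frac12\int_0^T\tA(b/2).
\]
The left-hand side is finite, so it is at most $\gamma$. By \eqref{dil}, $\int_0^T\tA(b)\le1$.

The members of $\mathcal B$ are continuous, so their supremum $\bar b$ (zero if $\mathcal B$ is empty) is the supremum of a countable subfamily. Monotone convergence gives $\int_0^T\tA(\bar b)\le1$.

For a.e. $t>\ve$ and all $0<c<c_h(t)$ we have $\psi_t(c)<|h(t)|\le S\sigma(t)$. Multiplying by $c$ shows that $c\,\Omega(t,\cdot)\in\mathcal B$. Thus $\esssup_{t>\ve}c_h(t)\Omega(t,\tau)\le\bar b(\tau)$. Letting $\ve\to0$, we get $\int_0^T\tA(b_h)\le1$, that is, $\|h\|_\circ\le1$. Homogeneity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-R}]
(i) We regard $E$ as a space on $(0,T)$. We follow Steps 1 and 2 of the proof of Theorem~\ref{thm-L}, with $\sigma$ in place of $\xi$ and with the pairing $\int_0^T\sigma F$.

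In Step 1 put $d_j=\|\sigma\chi_{D_j}\|_E$. Lemma~\ref{lem-sep} and H\"older's inequality give $\int_0^T\sigma g_m\le4\sum_j2^{-|m-j|}d_j$, and $\|d\|_{\ell_r}\lesssim\|\sigma\|_E$ by hypothesis. As before, this yields $\|\beta(h)\|_{\ell_r}\lesssim[h]_E$.

In Step 2 the functions $f_m$ now decrease. So there are $\sigma_m\in\D$ with $\|\sigma_m\|_E\le1$ and $\int_0^T\sigma_mf_m\ge\delta/2$. The function $\sigma=\max_m\beta_m(h)\sigma_m\in\D$ satisfies $S\sigma\ge\delta|h|/4$ a.e. on $(\ve,T)$. It is a sum of disjointly supported functions, the $m$-th of which is at most $\beta_m(h)\sigma_m$. Hence $\|\sigma\|_E\lesssim\|\beta(h)\|_{\ell_p}$.

(ii) Put $\rho=\alpha/n$ and $L(x)=\log(eT/x)$. The functions $x^{\rho-1}L(x)^{2\pm\sin\log L(x)}$ have logarithmic derivative $(\rho-1+o(1))/x$ as $x\to0$. So they are equivalent on $(0,T]$ to positive decreasing weights $v_\pm$, and $V_\pm(x)\simeq x^\rho L(x)^{2\pm\sin\log L(x)}$. The spaces $E_\pm=\Lambda_1(v_\pm)$ and $E_0=\Lambda_1(v_++v_-)$ are RIS satisfying \eqref{E}, and $\|\cdot\|_{E_0}=\|\cdot\|_{E_+}+\|\cdot\|_{E_-}$.

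Let $\Psi_\pm$ and $\Psi_0$ be their functions \eqref{defs}, formed as for Lorentz spaces. We have $F_t(x)\simeq x^\rho$ for $x\le t$. The sine takes both values $\pm1$ in the range $L(t)\le L(x)\le e^{2\pi}L(t)$. Hence $\Psi_\pm(t)\gtrsim L(t)^{-1}$.

On the other hand, $V_+(x)+V_-(x)\gtrsim x^\rho L(x)^2$. With $\nu=\frac12\min\{\rho,\theta\}$ we also have $F_t(x)\lesssim x^\rho\min\{1,(t/x)^\nu\}$. Hence $\Psi_0(t)\lesssim L(t)^{-2}$.

If the map existed, then \eqref{char} would give, for $h=\chi_{(t,2t)}$ and $t<T/2$,
\[
L(t)^2\lesssim[h]_{E_0}\simeq[h]_{E_+}+[h]_{E_-}\lesssim L(t).
\]
This fails as $t\to0$.
\end{proof}

\section{Some explicit optimal spaces}\label{s7}

Let $G$ be the classical Bessel kernel of order $0<\alpha<n$, and keep the notation $\rho=\alpha/n$, $L(t)=\log(eT/t)$. We use the fact that $N(F)$ is the norm of $FV^{-1/q}$ in $L_{q'}$ with respect to the measure $\mathrm dV/V$ plus a unit mass at $T$.

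\begin{example}
Let $E=L_{p,q}$, so $v(t)=t^{q/p-1}$, with $1<p<\infty$ and $0<q<\infty$. Consider the range $\alpha\ge k+n/p$, which is left out of \cite[Sect.~7]{BGH}. With $d=\rho-\theta-1/p\ge0$ we have
\[
F_t(x)V(x)^{-1/q}\simeq x^d\min\{x,t\}^\theta .
\]
If $d>0$ or $q\le1$, then $\Psi(t)\simeq t^\theta$ and $e_t(T)\simeq1$. Hence $\kappa\simeq1$, and the sequence $\{T,0\}$ is admissible. The optimal norm is $\|u\|_C+\sup_{0<t<T}t^{-\theta}\omega_k(u;t^{1/n})$.

If $d=0$ and $q>1$, then $\Psi(t)\simeq t^\theta L(t)^{1/q'}$. Define $t_m$ by $L(t_m)=2^m$. Restricting $N$ to $[t_m,T]$ gives (a). Splitting at $t_{m+l}$ gives
\[
\kappa(t_{m+2l},t_m)\lesssim2^{-l/q'}+e^{-\theta(2^l-1)},
\]
and hence (b). Since $t^{-\theta}\omega_k(u;t^{1/n})$ is equivalent to a decreasing function, \eqref{main} is equivalent to
\[
\|u\|_C+\bigg(\int_0^T\Big(\frac{\omega_k(u;t^{1/n})}{t^{k/n}L(t)}\Big)^q\frac{\dint t}{t}\bigg)^{1/q}.
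\]
This is a target of the almost Lipschitz type familiar from \cite{BW,GNO}. Here it is optimal among all Calder\'on spaces of order $k$.
\end{example}

\begin{example}
Let $0<q<\infty$, $b>0$, and $V(x)=L(x)^{-bq}$ on $(0,T]$. Then $\Lambda_q(v)$ is a limiting Lorentz--Zygmund space close to $L_\infty$. Let $\alpha\le k$. Put $\iota=0$ if $\alpha<k$, and $\iota=1$ if $\alpha=k$. None of the conditions in Remark~\ref{rem-AB} holds. We claim that the optimal (quasi-)norm is
\[
\|u\|_C+\bigg(\sum_{m=0}^\infty\ \sup_{2^m\le L(t)\le2^{m+1}}\Big(\frac{\omega_k(u;t^{1/n})}{t^{\alpha/n}L(t)^{b+\iota}}\Big)^q\bigg)^{1/q}.
\]

Write $y=L(x)$ and $z=L(t)$, so that $\mathrm dV/V=bq\,|\mathrm dy|/y$. We have $F_t(x)\simeq t^\rho e^{-\rho(y-z)}$ for $y\ge z$, and $F_t(x)\simeq t^\rho(1+z-y)^\iota$ for $y\le z$. Therefore
\[
F_t(x)V(x)^{-1/q}\lesssim t^\rho z^{b+\iota}\min\{y/z,z/y\}^b,
\]
with equivalence when $z/4\le y\le\max\{1,z/2\}$. By Lemma~\ref{lem-disc}(i), $N(F)\gtrsim F(x)V(x)^{-1/q}$ for increasing $F$. It follows that $\Psi(t)\simeq t^\rho L(t)^{b+\iota}$.

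Evaluating at $y=\max\{1,L(t)/2\}$ shows that $\kappa(s,t)\gtrsim1$ if $L(t)\le L(s)\le2L(t)$. The upper bound shows that $\kappa(s,t)\lesssim(L(t)/L(s))^{b/2}$ for $s<t$. So $L(t_m)=2^m$ defines an admissible sequence, and Theorem~\ref{thm-L} proves the claim.

For $q>1$ we have $\Psi_q(t)\simeq t^\rho L(t)^{b-1/q'}$, which is not equivalent to $\Psi(t)$. By Theorem~\ref{thm-crit}, the formula of \cite{BGH} does not extend to these spaces.
\end{example}

\end{document}
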